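\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problemnonumber}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Bim}{{\rm Bim}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\alg}{{\rm alg}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[The Jordan property for K\"ahler manifolds]
{The Jordan property for groups of bimeromorphic transformations of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every compact K\"ahler manifold $X$, the finite groups of bimeromorphic transformations of $X$ are nilpotent of class at most two up to a bounded index. The group $\Bim(X)$ is Jordan unless $X$ is uniruled, has $\chi(X,\OO_X)=0$, and maps nontrivially to an abelian variety. We also find all non-uniruled manifolds over which every rationally connected fibration has a Jordan group of bimeromorphic transformations.
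\end{abstract}

\maketitle

\subsection*{1.\;Introduction}
The first of the following two notions is due to Popov \cite{P1}; the second appears, under a longer name, in \cite{Gu}.

\begin{definition}
A group is {\it Jordan} (respectively, {\it two-step Jordan}) if there is an integer $J$ such that each of its finite subgroups has a normal subgroup of index at most $J$ which is abelian (respectively, nilpotent of class at most two).
\end{definition}

The word ``normal'' may be omitted, since a subgroup of index $J$ contains a normal one of index at most $J!$.

Throughout, {\it manifold} means a connected compact complex manifold bimeromorphic to a K\"ahler one, i.e., belonging to Fujiki's class $\mathcal C$. The group of bimeromorphic transformations of $X$ is denoted by $\Bim(X)$, and the field of meromorphic functions by $\C(X)$. Since $\Bim(X)$ is a bimeromorphic invariant, what we prove about it holds for all irreducible reduced compact complex spaces of class $\mathcal C$.

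For algebraic varieties, the next problem goes back to \cite{P1}.

\begin{problemnonumber}
For which $X$ is the group $\Bim(X)$ Jordan, and how far from abelian can its finite subgroups be otherwise?
\end{problemnonumber}

Zarhin \cite{Z1} found that $\Bim(E\times\PP^1)$ is not Jordan for an elliptic curve $E$. The general picture in the projective case was obtained by Prokhorov and Shramov, relying on Birkar's boundedness theorem, and by Guld:

\begin{theorem}[\cite{PS1,PS2,Bi,Gu}]\label{old}
Let $X$ be a projective manifold. Then $\Bim(X)$ is two-step Jordan. It is Jordan if $X$ is not uniruled or has no nonzero holomorphic $1$-forms.
\end{theorem}

Beyond the projective case, biholomorphic transformations are well understood in class $\mathcal C$. Popov \cite{P2} proved that $\Aut(X)^0$ is Jordan for any compact complex space. The whole of $\Aut(X)$ is Jordan for K\"ahler manifolds by \cite{Ki}, and in class $\mathcal C$ by \cite{MPZ}. For $\Bim(X)$, the results known to us concern surfaces \cite{PS3}, K\"ahler threefolds \cite{PS4,PS5,Go}, manifolds of large Kodaira dimension \cite{Lo}, and certain $\PP^1$-bundles \cite{Z2,BZ1,BZ2}; see the survey \cite{LMZ}. Golota's argument \cite{Go} applies to non-uniruled manifolds of any dimension provided that they have a quasi-minimal model.

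Here we treat all manifolds. We prove that $\Bim(X)$ is always two-step Jordan (Theorem \ref{two}), and that it is Jordan in each of the following cases (Corollary \ref{main}):
\begin{enumerate}[\hskip 4mm\rm(a)]
\item $X$ is not uniruled;
\item $\chi(X,\OO_X)\neq 0$;
\item every holomorphic map from $X$ to an abelian variety is constant.
\end{enumerate}
Case (c) includes all manifolds without holomorphic $1$-forms and all manifolds without nonconstant meromorphic functions. Cases (b) and (c) come from an exact criterion (Theorem \ref{crit}). A suitable model of a non-uniruled manifold $Y$ carries an action of a complex torus $T$ which accounts for all large finite subgroups of $\Bim(Y)$ (Theorem \ref{nu}). The group $\Bim(X)$ is Jordan for all rationally connected fibrations $X\to Y$ if and only if $T$ acts trivially on $\C(Y)$. For projective $Y$ this just means $T=0$, but in general $T$ can be large, and this case requires a new argument.

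We use no K\"ahler minimal model program. In Section 3, the quasi-minimal models of \cite{PS1,Go} are replaced by Boucksom's divisorial Zariski decomposition, which applies thanks to Ou's characterization of uniruledness. A fibration $X\to Y$ has no algebraic generic fiber, and the meromorphic functions on its fiber powers serve as a substitute. The algebraic input, Theorem \ref{val}, is a valuative form of the fixed point argument of \cite{PS2} and of the centrality argument of \cite{Gu}; we include a proof of the version that we need.

\subsection*{2.\;Rationally connected fibrations}
We freely use resolution of singularities and the Barlet space of compact cycles. On a compact K\"ahler manifold, the cycles of a given dimension and bounded volume form a compact analytic space \cite{Fu,Li}. We denote by $X_\alg$ a smooth projective variety with function field $\C(X)$. The algebraic reduction $X\dashrightarrow X_\alg$ has connected fibers, and every meromorphic map from $X$ to a projective variety factors through it \cite{Ue}.

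An {\it RC fibration} is a surjective holomorphic map of manifolds whose general fiber is rationally connected (and in particular connected). Every manifold has a K\"ahler model $X$ with an RC fibration $\varphi\colon X\to Y$ such that $Y$ is not uniruled. This maximal rationally connected fibration is bimeromorphically unique \cite{Ca,GHS}, so it yields a homomorphism
$$\Bim(X)\to\Bim(Y),\qquad g\mapsto\bar g.$$
Rationally connected manifolds carry no holomorphic forms of positive degree. Hence, for any RC fibration, $\varphi^*$ identifies holomorphic forms on $Y$ with those on $X$. In particular, $\chi(X,\OO_X)=\chi(Y,\OO_Y)$.

\begin{lemma}\label{red}
Let $\pi\colon Z\to Y$ be an RC fibration of relative dimension $d$.
\begin{enumerate}[\hskip 2mm\rm(i)]
\item The general fiber of $Z_\alg\dashrightarrow Y_\alg$ is irreducible, rationally connected, and of dimension at most $d$.
\item There is an integer $e\geqslant1$ with the following property. If $P$ is a torsion line bundle on $Y$ and $\pi^*P$ has a nonzero meromorphic section, then $P^e$ comes from a torsion line bundle on $Y_\alg$. In particular, $P^e$ has a nonzero meromorphic section.
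\end{enumerate}
\end{lemma}

\begin{proof}
(i) The images in $Z_\alg$ of the general fibers of $\pi$ define a meromorphic map from $Y$ to a Chow variety of $Z_\alg$. This map factors through $Y_\alg$. The total space of the resulting family of cycles over $Y_\alg$ is the image of $Z$ in $Y_\alg\times Z_\alg$, that is, the graph of $Z_\alg\dashrightarrow Y_\alg$. So the general fiber of the latter map is the image of a general fiber of $\pi$.

(ii) Torsion line bundles are the characters of finite order of $H_1(\,\cdot\,,\Z)$, which is a bimeromorphic invariant. We may therefore assume that all the maps between $Z$, $Y$, $Z_\alg$, $Y_\alg$ are holomorphic. A surjection $A\to B$ of manifolds with connected general fiber $F$ is surjective on $H_1(\,\cdot\,,\Z)$, and the sequence
$$H_1(F,\Q)\to H_1(A,\Q)\to H_1(B,\Q)\to 0$$
is exact. Thus $H_1(Z,\Q)=H_1(Y,\Q)$ and, by (i), $H_1(Z_\alg,\Q)=H_1(Y_\alg,\Q)$. Now let $F$ be a smooth general fiber of $Z\to Z_\alg$. It follows that the image of $H_1(F,\Z)$ in $H_1(Y,\Z)$ has finite index in the kernel of $H_1(Y,\Z)\to H_1(Y_\alg,\Z)$. Let $e$ be this index.

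If $P^n$ is trivial and $s$ is a nonzero meromorphic section of $\pi^*P$, then $s^n\in\C(Z)$ is a nonzero constant on a general $F$. So $s$ is a flat trivialization of $\pi^*P|_F$. Hence the character $P$ vanishes on $H_1(F,\Z)$, and $P^e$ factors through $H_1(Y_\alg,\Z)$.
\end{proof}

The next lemma is a weak form of a result of Claudon and H\"oring \cite{CH}.

\begin{lemma}\label{proj}
Let $\varphi\colon X\to Y$ be an RC fibration of relative dimension $d>0$ with $X$ K\"ahler. Then there are a torsion-free coherent sheaf $\mathcal V$ on $Y$ and a meromorphic map $X\dashrightarrow\PP(\mathcal V)$ over $Y$ which embeds the general fiber $X_y$ in $\PP(\mathcal V_y)$ as a subvariety not contained in a hyperplane.
\end{lemma}

\begin{proof}
Let $\tau\in H^{2d}(X,\Q)$ be the component of the Todd class of $X$. It has type $(d,d)$, and $\varphi_*\tau=\chi(X_y,\OO)=1$. The endomorphism
$$\Pi(\alpha)=\alpha-\varphi^*\varphi_*(\alpha\cdot\tau)$$
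of the Hodge structure $H^2(X,\Q)$ kills $\varphi^*H^2(Y)$, which contains $H^{2,0}(X)$ and $H^{0,2}(X)$. So its image has type $(1,1)$. Take a rational class $\alpha$ close to a K\"ahler class. As $\Pi(\alpha)$ and $\alpha$ agree on the fibers, a multiple of $\Pi(\alpha)$ is the Chern class of a line bundle $A$ which is very ample and has no higher cohomology on one smooth fiber, hence on the general one. Let $\mathcal V$ be the dual of $\varphi_*A$.
\end{proof}

In the setting of Lemma \ref{proj}, let $N$ be the rank of $\mathcal V$ and put $k=N+1$. Let $X_j$ be a smooth model of the main component of the $j$-fold fiber product of $X$ over $Y$. The projections $X_{j+1}\to X_j\to Y$ may be assumed to be RC fibrations. A general point $x\in X_k$ over $y$ is a projective frame of $\PP(\mathcal V_y)$, so it determines a projective isomorphism $\theta_x\colon \PP(\mathcal V_y)\to\PP^{N-1}$ taking $x$ to the standard frame. We obtain a meromorphic map
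\begin{equation}\label{psi}
\psi\colon X_{k+1}\dashrightarrow\PP^{N-1},\qquad \psi(x,x')=\theta_x(x').
\end{equation}
Thus $\C(X_{k+1})$ separates the points of the general fiber of $X_{k+1}\to X_k$, even if $\C(X)=\C$.

\subsection*{3.\;Non-uniruled manifolds}
We begin with the base of the maximal rationally connected fibration.

\begin{theorem}\label{nu}
Every non-uniruled manifold has a bimeromorphic model $Y$ with a faithful holomorphic action of a complex torus $T$ such that the indices $[G:G\cap T]$ of all finite subgroups $G\subset\Bim(Y)$ are bounded. In particular, $\Bim(Y)$ is Jordan.
\end{theorem}

\begin{proof}
Start with a K\"ahler model $Y$, of dimension $n>0$, and a K\"ahler form $\omega$. By Ou's theorem \cite{Ou}, a compact K\"ahler manifold which is not uniruled has a pseudoeffective canonical class. For a pseudoeffective class $\alpha$ and a prime divisor $D$, let $\nu(\alpha,D)$ be the generic minimal multiplicity of $\alpha$ along $D$. We need the following facts from \cite[\S3]{Bo}.
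\begin{enumerate}[\hskip 2mm\rm(B1)]
\item The function $\nu(\,\cdot\,,D)$ is positively homogeneous, subadditive and lower semicontinuous on the pseudoeffective cone. The number $\nu(\alpha,D)$ does not exceed the generic Lelong number along $D$ of any closed positive current in $\alpha$, and for big $\alpha$ it is the infimum of these numbers.
\item Only finitely many $D$ have $\nu(\alpha,D)>0$. If $E$ is an effective $\R$-divisor supported on them, then $\nu([E],D)={\rm mult}_DE$ for all $D$.
\end{enumerate}
Let $\mathcal N(Y)$ be the set of $D$ with $\nu(K_Y,D)>0$, and let $H(Y)$ be the quotient of $H^2(Y,\Z)$ by the classes of these divisors.

{\it Step} 1: {\it the group $\Bim(Y)$ acts on $H(Y)$.}
Let $p\colon W\to Y$ be a modification with $W$ K\"ahler. Then $K_W=p^*K_Y+E$, where $E$ is effective and its support is the whole exceptional divisor. By (B1),
$$\nu(K_W,D)=\lim_{\varepsilon\to 0^+}\nu(K_W+\varepsilon p^*[\omega],D).$$
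The classes of the exceptional prime divisors are linearly independent. So, by the support theorem, the closed positive currents in the big class $K_W+\varepsilon p^*[\omega]$ are exactly the sums $p^*S+E$, where $S$ is a closed positive current in $K_Y+\varepsilon[\omega]$. Consequently $\mathcal N(W)$ consists of all exceptional prime divisors and the strict transforms of the members of $\mathcal N(Y)$. Therefore $p^*\colon H(Y)\to H(W)$ is an isomorphism, with inverse $p_*$.

Given $f\in\Bim(Y)$, choose modifications $p,q\colon W\to Y$ with $q=f\circ p$. The operators $f^*=p_*q^*$ define a right action of $\Bim(Y)$ on $H(Y)$. Let $\mathcal G$ be the kernel of the action on $H(Y)\otimes\R$. By Minkowski's bound for finite subgroups of ${\rm GL}_r(\Z)$, the indices $[G:G\cap\mathcal G]$ of finite subgroups $G$ are bounded.

{\it Step} 2: {\it the graphs $\Gamma_f$, $f\in\mathcal G$, have bounded volume.}
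For $f\in\mathcal G$ we have $f^*[\omega]=[\omega]+\sum a_i[D_i]$ with $D_i\in\mathcal N(Y)$. This class contains the closed positive current $p_*q^*\omega$, which is smooth outside a set of codimension two. Hence $\nu(f^*[\omega],D)=0$ for every $D$.

Suppose that $a=\max|a_i|$ tends to infinity along a sequence of elements $f$. A subsequence of $f^*[\omega]/a$ converges to a pseudoeffective class $\beta=[E^+]-[E^-]$. Here $E^\pm$ are effective $\R$-divisors supported on $\mathcal N(Y)$, without common components and not both zero. By (B1), all $\nu(\beta,D)$ vanish, so (B1) and (B2) give
$${\rm mult}_DE^+=\nu(\beta+[E^-],D)\leqslant\nu([E^-],D)={\rm mult}_DE^-.$$
Thus $E^+=0$. Then $-[E^-]$ is pseudoeffective and $E^-=0$, a contradiction.

So the classes $f^*[\omega]$ are bounded. Put $\delta_j=\int_Wp^*\omega^{n-j}\wedge q^*\omega^j$. The number $\delta_0>0$ does not depend on $f$, and $\delta_1$ is bounded. By the Khovanskii--Teissier inequalities \cite{De}, $\delta_j\leqslant\delta_1^j/\delta_0^{j-1}$. Hence the volume $\sum_j\binom nj\delta_j$ of $\Gamma_f$ is bounded.

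{\it Step} 3: {\it the group $\mathcal G$ has a complex torus as a subgroup of finite index.}
By Step 2, the graphs $\Gamma_f$ lie in a compact analytic space $\mathcal B$ of $n$-cycles on $Y\times Y$. The degrees of a cycle over the two factors and its action on $H^2(Y)$ are locally constant on $\mathcal B$. The reduced irreducible cycles form a Zariski open subset. So $\mathcal G$ is a constructible subset of $\mathcal B$.

The equality $h=g\circ f$ holds if and only if for every $y\in Y$ there are $y',y''$ with $(y,y')\in\Gamma_f$, $(y',y'')\in\Gamma_g$, and $(y,y'')\in\Gamma_h$. Projections between compact complex spaces preserve constructibility, so the group law has a constructible graph.

We now apply the theorem of Pillay and Scanlon \cite{PiS}: {\it a group which is constructible in a compact complex space, together with its group law, has a constructible subgroup of finite index that is an extension of a complex torus by a connected linear algebraic group, all the identifications having constructible graphs.} If the linear group were nontrivial, it would contain $\C$ or $\C^*$. The constructible action of this subgroup would define a dominant meromorphic map $\PP^1\times Y\dashrightarrow Y$ which is nonconstant on the general line $\PP^1\times\{y\}$. Then $Y$ would be uniruled. So $\mathcal G$ contains a complex torus $T$ of finite index, and there is a meromorphic map $\mu\colon T\times Y\dashrightarrow Y$ with $\mu(t,\,\cdot\,)=t$ for general $t$.

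{\it Step} 4: {\it regularization.}
For general $y$, let $C_y\subset T\times Y$ be the graph of $t\mapsto\mu(t,y)$. Then $y\mapsto C_y$ is a meromorphic map from $Y$ to the Barlet space of $T\times Y$. It is generically injective, because $(t,y)\mapsto(t,\mu(t,y))$ is bimeromorphic. Let $Y'$ be its image.

Translations of the first factor of $T\times Y$ give a holomorphic action of $T$ on the Barlet space. For general $(s,y)$, the cycle $C_{\mu(s,y)}$ is the translate of $C_y$ by $-s$. So $Y'$ is invariant. Up to this sign, the action on $Y'$ agrees with the original one for general $s$, and therefore for all $s$. A functorial resolution of $Y'$ is the required model.
\end{proof}

\subsection*{4.\;Algebraic function fields}
Let a finite group $G$ act by $\C$-automorphisms on a field with a Krull valuation $v$ trivial on $\C$. We denote by $G_v$ the stabilizer of the valuation ring, and by $I_v\subset G_v$ the subgroup acting trivially on the residue field $\kappa(v)$. Being finite, $G_v$ acts trivially on the ordered value group.

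\begin{theorem}\label{val}
For every $d$ there is an integer $c=c(d)$ with the following property. Let $K\subset L$ be the function fields of complex varieties $S$ and $U$ such that the general fiber of $U\dashrightarrow S$ is irreducible, rationally connected, and of dimension at most $d$. Let $G$ be a finite group of $\C$-automorphisms of $L$ preserving $K$, and let $B$ be the subgroup acting trivially on $K$. Then there is a valuation $v$ of $L$, trivial on $K$, such that
$$[G:G_v]\leqslant c,\qquad [B:I_v]\leqslant c.$$
Moreover, $I_v$ is central in $G_v$ and is generated by $d$ elements.
\end{theorem}

\begin{proof}
The last assertion holds for every $v$ trivial on $K$. Indeed, for $\sigma\in I_v$, the residue of $\sigma(f)/f$ is a root of unity depending only on $v(f)$. This defines a homomorphism from $I_v$ to the character group of the value group. It is injective, since every $\sigma\ne1$ has an eigenvector with eigenvalue different from $1$. It is invariant under conjugation by $G_v$. Finally, the value group is torsion-free of rank at most $d$.

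We construct $v$ by induction on $d$; for $d=0$ we take the trivial valuation. In this proof, ``bounded'' means bounded in terms of $d$. Suppose $L\ne K$. Regularize the action on smooth projective models and run the $G$-equivariant minimal model program over $S$ \cite{BCHM,Pr}. It ends with a Mori fiber space. This gives a $G$-stable field $K\subset E\subset L$ such that $L=E(F)$, where $F$ is a terminal Fano variety over $E$ of dimension $r>0$, and $G$ acts on $F$ regularly and semilinearly.

By \cite{Bi}, there are bounded integers $m,b$ such that $W=H^0(F,-mK_F)$ has dimension at most $b$ and embeds $F$ with degree at most $b$. The inductive assumption applies to $E/K$. It yields a valuation $v_0$ of $E$ whose stabilizer $H$ has bounded index in $G$ and whose inertia group $I\subset H$ has bounded index in $B$. Let $\OO$ be its valuation ring and $\kappa$ its residue field. We extend $v_0$ to $L$ in two stages.

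{\it Reduction modulo $v_0$.} The sum of the $H$-translates of any $\OO$-lattice in $W$ is an $H$-stable lattice $\Lambda$. It generates a graded $\OO$-subalgebra of the homogeneous coordinate ring of $F$, with free graded pieces. This is a flat model of $F$. Its closed fiber $F_0$ has dimension $r$ and degree at most $b$.

Choose $x_0,\ldots,x_r\in\Lambda$ without common zeros on $F_0$. By Nakayama's lemma they define a finite map of the model to $\PP^r_\OO$, of degree at most $b$. The extensions of $v_0$ to $L$ whose centers on $F_0$ have dimension $r$ are exactly the extensions of the Gauss valuation of $E(x_1/x_0,\ldots,x_r/x_0)$. So there are at most $b$ of them, and $H$ permutes them. Fix one, $w$, and let $Z\subset F_0$ be the closure of its center. Then $\deg Z\leqslant b$ and $[\kappa(w):\kappa(Z)]\leqslant b$. Replace $H$ by $H_w$ and $I$ by $I\cap H_w$.

{\it Degeneration by a torus.} The group $I$ acts $\kappa$-linearly on $\Lambda\otimes\kappa$. By Jordan's theorem and the Chermak--Delgado theorem \cite[Thm.\;1.41]{Is}, its image has a characteristic abelian subgroup $A$ of bounded index. The group $H$ permutes the eigenspaces of $A$, of which there are at most $b$. Passing to subgroups of bounded index in $H$, $I$ and $A$, we may assume that $H$ preserves each of these spaces. Let $D\supset A$ be the torus of transformations acting by a complex scalar on each of them. It commutes with $H$.

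The stabilizer $D_Z$ of $Z$ is the stabilizer of the line spanned by the Chow form of $Z$, which has bounded degree. So $D_Z$ is an intersection of kernels of characters taken from a finite list depending only on $b$. Hence $[D_Z:D_Z^0]$ is bounded.

The homogeneous coordinate ring of $Z$ is a domain graded by the character lattice of $D_Z^0$, and $H$ preserves this grading. Fix a total order on the lattice. For forms $P,Q$ of equal degree, let $u(P/Q)$ be the lowest weight occurring in $P$ minus the lowest weight occurring in $Q$. This is an $H$-invariant valuation of $\kappa(Z)$, trivial on $\kappa$, and $D_Z^0$ acts trivially on its residue field. Therefore so does the preimage of $A\cap D_Z^0$, which has bounded index in $I$.

The valuation $u$ has at most $b$ extensions to $\kappa(w)$, each of residue degree at most $b$. The composite of $w$ with any one of them is the required valuation $v$.
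\end{proof}

\subsection*{5.\;Finite groups of bimeromorphic transformations}
From now on, $\varphi\colon X\to Y$ is a model of the maximal rationally connected fibration of a given manifold, with $X$ K\"ahler and with $Y$, $T$ as in Theorem \ref{nu}. We denote its relative dimension by $d$. ``Bounded'' now means bounded by a constant depending only on $X$.

\begin{theorem}\label{two}
The group $\Bim(X)$ is two-step Jordan, and its finite subgroups are generated by a bounded number of elements.
\end{theorem}

\begin{proof}
For $d=0$ this follows from Theorem \ref{nu}, so let $d>0$. Let $G\subset\Bim(X)$ be finite. By Theorem \ref{nu}, we may assume that its image in $\Bim(Y)$ lies in $T$. Let $B$ be the kernel of $G\to T$. The finite group
$$\widehat G=\{(g,g')\in G\times G\mid \bar g=\bar g'\}$$
acts bimeromorphically on $X_{k+1}$ by $(x,x')\mapsto(gx,g'x')$, where $g$ acts diagonally on $x\in X_k$. Hence it acts on $L=\C(X_{k+1})$ and preserves $K=\C(X_k)$. The subgroup $1\times B$ acts trivially on $K$. By \eqref{psi}, it acts faithfully on $L$.

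By Lemma \ref{red}(i), Theorem \ref{val} applies to the image of $\widehat G$ in $\Aut(L)$. Let $v$ and $c$ be as in that theorem. Let $H$ consist of the $g\in G$ such that $(g,g)$ stabilizes $v$, and let $C$ consist of the $b\in B$ such that $(1,b)$ acts as an element of $I_v$. Then $[G:H]\leqslant c$ and $[B:C]\leqslant c$, and $C$ is generated by $d$ elements. As $G/B$ is generated by $2\dim T$ elements, this proves the second assertion.

For $g\in H$ and $b\in C$, the commutator $(1,[g,b])$ of $(g,g)$ and $(1,b)$ acts trivially on $L$. Hence $[g,b]=1$, and $C\cap H$ is central in $H$. The commutator subgroup of $H/(C\cap H)$ has order at most $c$, because $[H,H]\subset B$. So each element of $H/(C\cap H)$ has at most $c$ conjugates. This group has a bounded number of generators, and thus its center has bounded index. The preimage of the center in $H$ is nilpotent of class at most two.
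\end{proof}

\begin{corollary}
Up to isomorphism, $\Bim(X)$ contains only finitely many nonabelian finite simple groups.
\end{corollary}

\subsection*{6.\;A criterion for the Jordan property}
We first collect some facts on line bundles. Let $T'\subset T$ be a subtorus, and put $\Gamma=H_1(T',\Z)$. For $M\in\Pic(Y)$, the pullback of $c_1(M)$ by an orbit map $T'\to Y$ is an integral alternating form $E_M$ on $\Gamma$. It is additive in $M$ and does not depend on the orbit.

Let $t_1,t_2\in T'$ be the images of $a_1,a_2\in\Gamma\otimes\R$. Suppose that both lift to automorphisms of $M$ over some orbit. The Appell--Humbert theorem \cite[Chaps.\;2, 6]{BL} shows that $E_M(a_i,\Gamma)\subset\Z$ and that, with a suitable sign convention, the commutator of the lifts is multiplication by
\begin{equation}\label{AH}
\exp\big(2\pi iE_M(a_1,a_2)\big).
\end{equation}

Since $T$ acts trivially on $\Pic^0(Y)$, the map
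$$\lambda_M\colon T\to\Pic^0(Y),\qquad t\mapsto t^*M\otimes M^{-1},$$
is a homomorphism.

\begin{lemma}\label{div}
A subtorus $T'$ acts trivially on $\C(Y)$ if and only if it preserves every prime divisor on $Y$.
\end{lemma}

\begin{proof}
If $T'$ preserves all prime divisors, then for $f\in\C(Y)^*$ the map $t\mapsto t^*f/f$ is a holomorphic character of $T'$, hence trivial. Conversely, let $t^*D\ne D$ for some $t\in T'$ and some prime divisor $D$. As $\lambda_{\OO(D)}$ is a homomorphism, $(2t)^*D+D-2t^*D$ is the divisor of a function. It contains $D$ with positive multiplicity. Since $T'$ is connected, this function is not invariant.
\end{proof}

\begin{theorem}\label{ker}
The subgroup of $\Bim(X)$ acting trivially on $\C(Y)$ is Jordan.
\end{theorem}

\begin{proof}
We may assume $d>0$. Let $T'$ be the identity component of the kernel of the action of $T$ on $\C(Y)$. Put $Z=X_{k+1}$, with projection $\pi\colon Z\to Y$, and put $L=\C(Z)$. The group $\Bim(X)$ acts diagonally on $Z$.

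Let $G\subset\Bim(X)$ be a finite group acting trivially on $\C(Y)$. Apply Theorems \ref{nu} and \ref{two}, and then Theorem \ref{val} to $L/\C(Y)$, which is possible by Lemma \ref{red}(i). After passing to a subgroup of bounded index, we have:
\begin{enumerate}[\hskip 2mm\rm(i)]
\item $G$ is nilpotent of class at most two, and its image in $\Bim(Y)$ lies in $T'$;
\item $G$ acts on $L$ through an abelian group, preserves a valuation $v$ of $L$ trivial on $\C(Y)$, and acts trivially on $\kappa(v)$.
\end{enumerate}
Let $e$ be the integer given by Lemma \ref{red}(ii) for $\pi$. Let $g_1,g_2$ be $e$th powers of elements of $G$, and put $z=[g_1,g_2]$. We show that the order of $z$ is bounded.

{\it Step} 1: {\it commutators on line bundles.}
Let $\mathcal P\subset\Pic(Y)$ be the group of all $M$ such that $\pi^*M$ has a nonzero meromorphic section. It is stable under the image of $\Bim(X)$ and does not depend on $G$. For $M\in\mathcal P$ and $g\in G$, the bundle $\lambda_M(\bar g)$ is torsion and lies in $\mathcal P$. By Lemma \ref{red}(ii), its $e$th power has a nonzero meromorphic section. Hence $\bar g_1$ and $\bar g_2$ lift to meromorphic automorphisms $u_1,u_2$ of $M$.

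By Lemma \ref{div}, the zeros and poles of $u_i$ miss the general $T'$-orbit. Represent $\bar g_i$ by $a_i\in\Gamma\otimes\R$. Then $E_M(a_i,\Gamma)\subset\Z$ for all $M\in\mathcal P$, and $[u_1,u_2]$ is multiplication by the constant $\gamma_M$ given by \eqref{AH}.

Fix finitely many $M_j\in\mathcal P$ whose forms generate the group $\{E_M\mid M\in\mathcal P\}$. Let $\delta$ be a common multiple of all nonzero elementary divisors of the $E_{M_j}$. Computing in a symplectic basis gives $\delta E_{M_j}(a_1,a_2)\in\Z$. By additivity,
\begin{equation}\label{delta}
\gamma_M^{\,\delta}=1\quad\mbox{for all $M\in\mathcal P$},
\end{equation}
where $\delta$ does not depend on $G$.

{\it Step} 2: {\it the element $z$ is linear.}
By (i) and (ii), $z$ acts trivially on $Y$ and on $L$. So the map \eqref{psi} is $z$-invariant, that is, $\theta_{zx}(zx')=\theta_x(x')$. Hence on a general $X_y$ the map $z$ is the restriction of the projective transformation $\theta_{zx}^{-1}\theta_x$, which is independent of $x$ because $X_y$ spans $\PP(\mathcal V_y)$.

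Conjugation by this transformation is a meromorphic automorphism ${\rm Ad}\,z$ of the sheaf $\mathcal E=\mathcal End(\mathcal V)$, of the same order as $z$. The maps $\theta_x$ induce isomorphisms $\Theta_x\colon\mathcal E_y\to{\rm Mat}_N(\C)$, meromorphic in $x$, with
$$\Theta_{zx}=\Theta_x\circ({\rm Ad}\,z)^{-1}.$$
Let $\zeta$ be an eigenvalue of ${\rm Ad}\,z$, let $\mathcal E_\zeta$ be its eigensheaf, and let $r\leqslant N^2$ be the rank of $\mathcal E_\zeta$. Put $M=(\det\mathcal E_\zeta)^{-1}$. A nonzero Pl\"ucker coordinate of the restriction of $\Theta$ to $\mathcal E_\zeta$ is a meromorphic section $s$ of $\pi^*M$ such that
\begin{equation}\label{eig}
s\circ z^{-1}=\zeta^rs.
\end{equation}
In particular, $M\in\mathcal P$.

{\it Step} 3: {\it comparison.}
The pairs $\widetilde g_i=(g_i,u_i)$ act meromorphically on $\pi^*M$. So they act semilinearly on the space $Ls$ of its meromorphic sections. Write $\widetilde g_is=f_is$ with $f_i\in L^*$. If $g_i^n=1$, then $\widetilde g_i^{\,n}$ is multiplication by an element of $\C(Y)^*$. Since $v$ is invariant and trivial on $\C(Y)$, this gives $n\,v(f_i)=0$, so $v(f_i)=0$.

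Thus $\widetilde g_1$ and $\widetilde g_2$ preserve $\OO_vs$, where $\OO_v$ is the valuation ring, and they act on the line $\OO_vs\otimes\kappa(v)$. By (ii), these actions are $\kappa(v)$-linear, so they commute. On the other hand, $[\widetilde g_1,\widetilde g_2]=(z,\gamma_M)$ multiplies $s$ by $\gamma_M\zeta^r$, by \eqref{eig}. Hence $\gamma_M\zeta^r=1$, and $\zeta^{\delta r}=1$ by \eqref{delta}. This holds for every eigenvalue, so $z^{\delta\cdot(N^2)!}=1$.

Put $m=e\delta\cdot(N^2)!$. The commutator is bimultiplicative in a group of class two, so the $m$th powers of elements of $G$ commute. They generate a normal abelian subgroup. The quotient by it has class at most two, exponent dividing $m$, and a bounded number of generators by Theorem \ref{two}. So its order is bounded.
\end{proof}

\begin{theorem}\label{crit}
Let $Y$ and $T$ be as in Theorem {\rm\ref{nu}}. The following conditions are equivalent:
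\begin{enumerate}[\hskip 2mm\rm(i)]
\item $\Bim(X)$ is Jordan for every RC fibration $X\to Y$;
\item $\Bim(Y\times\PP^1)$ is Jordan;
\item $T$ acts trivially on $\C(Y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{nu} and \ref{ker} show that (iii) implies (i), and (i) clearly implies (ii). For the remaining implication we follow Zarhin \cite{Z1,Z2}.

Suppose that (iii) fails. By Lemma \ref{div}, some prime divisor $D$ is not $T$-invariant. Then $T\cdot D=Y$, so $D$ cuts out a nonzero effective divisor on a general orbit. Hence for $M=\OO(D)$ and $T'=T$ there are $\gamma_1,\gamma_2\in\Gamma$ with $l:=E_M(\gamma_1,\gamma_2)\ne0$.

Let $p>|l|$ be a prime, and let $t_i\in T$ be the image of $\gamma_i/p$. Since $\lambda_{M^p}(t_i)=\lambda_M(pt_i)$ is trivial, $t_i$ lifts to an automorphism of $M^p$. After rescaling, the lift has order dividing $p$. By \eqref{AH}, the commutator of the two lifts is the scalar $\exp(2\pi il/p)\ne1$. So they generate a nonabelian finite $p$-group, in which every abelian subgroup has index at least $p$. This group acts faithfully on $\PP(\OO_Y\oplus M^p)$. The latter manifold is bimeromorphic to $Y\times\PP^1$, because $M^p$ has a nonzero section. As $p$ is arbitrarily large, (ii) fails.
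\end{proof}

\begin{corollary}\label{main}
If $\Bim(X)$ is not Jordan, then $X$ is uniruled, $\chi(X,\OO_X)=0$, and there is a nonconstant holomorphic map from $X$ to an abelian variety.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{nu}. By Theorem \ref{crit}, $T$ acts nontrivially on $\C(Y)$, so $T\neq0$. The identity component of the stabilizer of a point is a complex torus, so it acts trivially on the jets at this point. Hence all stabilizers are finite, and an element of $T$ of infinite order has no fixed points. It acts trivially on $H^*(Y,\OO_Y)$. The holomorphic Lefschetz formula gives $\chi(X,\OO_X)=\chi(Y,\OO_Y)=0$.

Take $M=\OO(D)$ as in the proof of Theorem \ref{crit}. Since $E_M\ne0$, the torus $\lambda_M(T)$ is nonzero. So it contains torsion bundles of arbitrarily large order, and all of them have nonzero meromorphic sections. By Lemma \ref{red}(ii) with $Z=Y$, the variety $Y_\alg$ also has torsion line bundles of arbitrarily large order. Hence its Albanese variety is nonzero. The composite meromorphic map from $X$ to this abelian variety is nonconstant, and it is holomorphic since the target is a torus.
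\end{proof}

\begin{corollary}
If every meromorphic function on $X$ is constant, then $\Bim(X)$ is Jordan.
\end{corollary}

\begin{remark}
Let $Y$ be a complex torus. Every bimeromorphic transformation of $Y$ is affine, so $T$ is the group of translations. Theorem \ref{crit} then says that $\Bim(X)$ is Jordan for all RC fibrations $X\to Y$ exactly when $\C(Y)=\C$. The necessity of this condition is due to Zarhin \cite{Z2}. Its sufficiency was known for certain $\PP^1$-bundles \cite{BZ1,BZ2}.
\end{remark}

\subsection*{7.\;Concluding remarks}
By Zarhin's example, class two in Theorem \ref{two} cannot be lowered. The K\"ahler hypothesis is used in an essential way in Theorem \ref{nu} and Lemma \ref{proj}. We do not answer the question raised in \cite{P2} of whether $\Aut(C)$ is Jordan for a compact complex space $C$ outside class $\mathcal C$.

Theorem \ref{crit} decides which bases $Y$ admit a non-Jordan fibration. Over such a base it does not decide which individual fibrations are non-Jordan. All the examples constructed above are bimeromorphic to products with $\PP^1$, which suggests the following

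\begin{problemnonumber}
Let $X$ be a compact K\"ahler manifold such that $\Bim(X)$ is not Jordan. Must $X$ be bimeromorphic to the projectivization of a rank two coherent sheaf on a manifold?
\end{problemnonumber}

\begin{thebibliography}{BCHM}

\bibitem[BZ1]{BZ1} T. Bandman, Yu. G. Zarhin, {\it Bimeromorphic automorphism groups of certain $\PP^1$-bundles}, Eur. J. Math. {\bf 7} (2021).

\bibitem[BZ2]{BZ2} T. Bandman, Yu. G. Zarhin, {\it Automorphism groups of $\PP^1$-bundles over a non-uniruled base}, arXiv:2103.07015.

\bibitem[Bi]{Bi} C. Birkar, {\it Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. {\bf 193} (2021).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. {\bf 23} (2010).

\bibitem[BL]{BL} C. Birkenhake, H. Lange, {\it Complex Abelian Varieties}, 2nd ed., Springer, 2004.

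\bibitem[Bo]{Bo} S. Boucksom, {\it Divisorial Zariski decompositions on compact complex manifolds}, Ann. Sci. \'Ecole Norm. Sup. {\bf 37} (2004).

\bibitem[Ca]{Ca} F. Campana, {\it Orbifolds, special varieties and classification theory: an appendix}, Ann. Inst. Fourier {\bf 54} (2004).

\bibitem[CH]{CH} B. Claudon, A. H\"oring, {\it Projectivity criteria for K\"ahler morphisms}, preprint, 2024.

\bibitem[De]{De} J.-P. Demailly, {\it A numerical criterion for very ample line bundles}, J. Differential Geom. {\bf 37} (1993).

\bibitem[Fu]{Fu} A. Fujiki, {\it Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. {\bf 14} (1978).

\bibitem[Go]{Go} A. Golota, {\it Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds}, Sb. Math. {\bf 214} (2023).

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, {\it Families of rationally connected varieties}, J. Amer. Math. Soc. {\bf 16} (2003).

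\bibitem[Gu]{Gu} A. Guld, {\it Finite subgroups of the birational automorphism group are `almost' nilpotent of class at most two}, arXiv:2004.11715.

\bibitem[Is]{Is} I. M. Isaacs, {\it Finite Group Theory}, Amer. Math. Soc., 2008.

\bibitem[Ki]{Ki} J. H. Kim, {\it Jordan property and automorphism groups of normal compact K\"ahler varieties}, Commun. Contemp. Math. {\bf 20} (2018).

\bibitem[Li]{Li} D. Lieberman, {\it Compactness of the Chow scheme: applications to automorphisms and deformations of K\"ahler manifolds}, Lecture Notes in Math. {\bf 670}, Springer, 1978.

\bibitem[Lo]{Lo} K. Loginov, {\it Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension}, preprint, 2022.

\bibitem[LMZ]{LMZ} Y. Luo, S. Meng, D.-Q. Zhang, {\it Jordan property for automorphism groups of compact varieties}, arXiv:2502.16956.

\bibitem[MPZ]{MPZ} S. Meng, F. Perroni, D.-Q. Zhang, {\it Jordan property for automorphism groups of compact spaces in Fujiki's class $\mathcal C$}, arXiv:2011.09381.

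\bibitem[Ou]{Ou} W. Ou, {\it A characterization of uniruled compact K\"ahler manifolds}, arXiv:2501.18088.

\bibitem[PiS]{PiS} A. Pillay, T. Scanlon, {\it Meromorphic groups}, Trans. Amer. Math. Soc. {\bf 355} (2003).

\bibitem[P1]{P1} V. L. Popov, {\it On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties}, CRM Proc. Lecture Notes {\bf 54}, Amer. Math. Soc., 2011.

\bibitem[P2]{P2} V. L. Popov, {\it The Jordan property for Lie groups and automorphism groups of complex spaces}, Math. Notes {\bf 103} (2018); arXiv:1804.00323.

\bibitem[Pr]{Pr} Yu. Prokhorov, {\it Equivariant minimal model program}, Russian Math. Surveys {\bf 76} (2021).

\bibitem[PS1]{PS1} Yu. Prokhorov, C. Shramov, {\it Jordan property for groups of birational selfmaps}, Compos. Math. {\bf 150} (2014).

\bibitem[PS2]{PS2} Yu. Prokhorov, C. Shramov, {\it Jordan property for Cremona groups}, Amer. J. Math. {\bf 138} (2016).

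\bibitem[PS3]{PS3} Yu. Prokhorov, C. Shramov, {\it Automorphism groups of compact complex surfaces}, arXiv:1708.03566.

\bibitem[PS4]{PS4} Yu. Prokhorov, C. Shramov, {\it Finite groups of bimeromorphic selfmaps of uniruled K\"ahler threefolds}, Izv. Math. {\bf 84} (2020).

\bibitem[PS5]{PS5} Yu. Prokhorov, C. Shramov, {\it Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds}, Sb. Math. {\bf 213} (2022).

\bibitem[Ue]{Ue} K. Ueno, {\it Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. {\bf 439}, Springer, 1975.

\bibitem[Z1]{Z1} Yu. G. Zarhin, {\it Theta groups and products of abelian and rational varieties}, Proc. Edinb. Math. Soc. {\bf 57} (2014).

\bibitem[Z2]{Z2} Yu. G. Zarhin, {\it Complex tori, theta groups and their Jordan properties}, Proc. Steklov Inst. Math. {\bf 307} (2019).

\end{thebibliography}

\end{document}
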